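\documentclass[a4paper]{jpconf}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\trace}{\operatorname{Tr}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}

\title{Exactness of Gaussian pair fluctuations in the many-flavour BCS-BEC crossover: equation of state and first sound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In two dimensions the mean-field theory of the BCS-BEC crossover fails even at zero temperature: it gives the sound speed of an ideal Fermi gas at every coupling. Gaussian fluctuations of the pairing field repair this failure, and the one-loop equation of state compares well with simulations and experiments. To our knowledge, however, the terms that it neglects have never been bounded.

Here we bound them for the attractive Hubbard model with $N$ flavours of spin-$1/2$ fermions. At zero temperature, in the thermodynamic limit and at every coupling, we prove that the exact grand potential is $N$ times the mean-field one plus the Gaussian term, with an error $O(N^{-1/18})$ in two dimensions. No long-range order is assumed and no symmetry-breaking field is used. We then show that the Gaussian term tends to the usual one-loop expression as the lattice spacing vanishes. Finally we obtain the exact $1/N$ correction to the first sound speed, averaged over a window of chemical potentials. The limit of many flavours is taken before the zero-range limit.
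\end{abstract}

\section{Introduction}

Two-dimensional Fermi gases with tunable attraction are now studied in several laboratories \cite{Martiyanov,Murthy}. Their sound speed has been measured across the BCS-BEC crossover \cite{Bohlen}, and their ground-state energy is known from Monte Carlo calculations \cite{Bertaina,Shi}. These data call for a theory whose error is under control.

Mean-field theory misses the logarithmic equation of state of the composite bosons, which is restored by Gaussian fluctuations \cite{SalasnichToigo,He}. Bighin and Salasnich \cite{BS} used this scheme, developed in three dimensions in Refs.~\cite{Hu,Diener}, to obtain the first sound speed. The scheme truncates the action at second order and fixes a divergent frequency sum with a convergence factor. Formally it is the first correction in an expansion in the inverse number of flavours \cite{Nikolic,Veillette}, also on the lattice \cite{Ghosh}, and some higher terms have been studied \cite{Mulkerin}. None of these works bounds the remainder. The difficulty is that the phase of the pairing field is gapless, so its fluctuations in an infinite system need not be small.

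The rigorous results that we know of concern other regimes. BCS theory is exact at leading order for the reduced Hamiltonian, which keeps only pairs of zero momentum \cite{Bogolyubov,HainzlPanza}. The zero-range gas is stable \cite{Goto}. The random-phase correlation energy of a \emph{normal} Fermi gas has been derived in a fixed volume \cite{BNPSS,CasadeiLill}, and as an upper bound in the thermodynamic limit \cite{BLPS}.

In the present work we prove matching upper and lower bounds for the Gaussian correction in the paired gas, in infinite volume. The main result is Eq.~(\ref{main}). The lower bound uses squares of cubic fermion operators, an idea due to Erdahl \cite{Erdahl} and applied to perturbation theory and to Fermi gases in Refs.~\cite{Hastings,CHN,GHNS}. Our squares respect the $U(1)$ symmetry, so no phase has to be chosen, and their size is then fixed by the uncertainty principle. The upper bound uses the excitation map of Ref.~\cite{LNSS}, with flavours in the role of particles.

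\section{Mean-field results}

Consider fermions on $\mathbb{Z}^d$, $d\ge1$, with spin $\sigma$ and flavour $\alpha=1,\dots,N$. We set $\hbar$, the mass and the lattice spacing to one. The Hamiltonian is
\begin{equation}
H=\sum_{x,\sigma,\alpha}c^\dagger_{x\sigma\alpha}(\xi c_{\sigma\alpha})_x-\frac gN\sum_xP_x^\dagger P_x ,\qquad
P_x=\sum_\alpha c_{x\dn\alpha}c_{x\up\alpha},
\end{equation}
with $g>0$, $\xi_k=\epsilon_k-\mu$ and $\epsilon_k=\sum_j(1-\cos k_j)$. For $N=1$ this is the attractive Hubbard model. A function $f_k$ is identified with the convolution operator with kernel $f_{xy}$, and $\int_k$ is the average over the Brillouin zone.

Let $\Omega_N(\mu)$ be the ground-state energy of $H$ per site in the thermodynamic limit. As for any finite-range interaction, it is the minimum of the energy per site over periodic states of the infinite lattice, and a translation-invariant state attains it.

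The mean-field quantities are $E=\sqrt{\xi^2+\Delta^2}$, $u=\sqrt{(E+\xi)/2E}$, $v=\sqrt{(E-\xi)/2E}$ and
\begin{equation}
\frac1g=\int_k\frac1{2E_k},\qquad
\Omega_{mf}=\int_k(\xi_k-E_k)+\frac{\Delta^2}{g},\qquad \nu=\int_kv_k^2 .
\label{gap}
\end{equation}
Our only assumption is that the gap equation has a solution $\Delta>0$. For $d=2$ this means $-\epsilon_B/2<\mu<4+\epsilon_B/2$, where the binding energy is defined by $1/g=\int_k(2\epsilon_k+\epsilon_B)^{-1}$. All the functions above are then analytic in $k$, so their kernels decay exponentially. Constants $C,c>0$ may depend on $d$, $g$ and, locally uniformly, on $\mu$.

In place of a Hubbard-Stratonovich field we use the operator $D_x=gP_x/N$. For each flavour, whose index we omit, define
\begin{equation}
\begin{aligned}
\theta^+_{x1}&=((E+\xi)c_\up)_x-c^\dagger_{x\dn}D_x, &\qquad
\theta^+_{x2}&=((E-\xi)c^\dagger_\dn)_x-D_x^\dagger c_{x\up},\\
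\theta^-_{x1}&=((E-\xi)c^\dagger_\up)_x+D^\dagger_xc_{x\dn}, &
\theta^-_{x2}&=((E+\xi)c_\dn)_x+c^\dagger_{x\up}D_x .
\end{aligned}
\end{equation}
With $D_x$ replaced by $\Delta$ these operators would annihilate the BCS state. Put $w=1/4E$ and $\vartheta^\pm=w^{1/2}\theta^\pm$, and let $n_x$ be the total number of particles at $x$. In every translation-invariant state the energy per site is exactly
\begin{equation}
N\Omega_{mf}+Q-\langle R(n_0)\rangle ,
\label{sos}
\end{equation}
where
\[
Q=\sum_{\pm,\tau,\alpha}\langle\vartheta^{\pm\dagger}_{0\tau\alpha}\vartheta^\pm_{0\tau\alpha}\rangle\ge0,\qquad
R(n)=\frac{g\nu n}{N}+\frac{g\,n(N+1-n)}{2N^2}.
\]

To check Eq.~(\ref{sos}), expand $\sum\theta^\dagger w\theta$ in powers of $D$. The terms without $D$ give the kinetic energy plus $N\int_k(E-\xi)^2/2E=-N\Omega_{mf}$ per site.

For the linear terms let $f_\pm=w(E\pm\xi)$, so that $f_++f_-=1/2$ and $(f_-)_{xx}=\nu/2$. Using $[P_x,c^\dagger_{x\up}]=c_{x\dn}$ and $[P_x,c^\dagger_{x\dn}]=-c_{x\up}$, the terms with one $D_x$ are
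\begin{multline*}
\sum_\alpha\Big\{-\big[(f_+c^\dagger_\up)_xc^\dagger_{x\dn}+c^\dagger_{x\up}(f_+c^\dagger_\dn)_x\big]D_x
+c^\dagger_{x\dn}D_x(f_-c^\dagger_\up)_x-c^\dagger_{x\up}D_x(f_-c^\dagger_\dn)_x\Big\}\\
=-\frac gNP_x^\dagger P_x+\frac{g\nu n_x}{2N}.
\end{multline*}
Their adjoints give the same amount.

The quadratic terms combine into anticommutators of odd operators, which vanish between different sites. Since $w_{xx}=1/2g$ and $[P_x,P_x^\dagger]=N-n_x$, they give
\[
\frac1{2g}\sum_{\sigma,\alpha}\{D_x^\dagger c_{x\sigma\alpha},\,c^\dagger_{x\sigma\alpha}D_x\}
=\frac gNP^\dagger_xP_x+\frac{g\,n_x(N+1-n_x)}{2N^2}.
\]
Adding the three groups proves Eq.~(\ref{sos}).

We have $R\le2g$, and by Wick's theorem the BCS state has energy $N\Omega_{mf}-g\nu^2$ per site. Hence, for every $N\ge1$,
\begin{equation}
-2g\le\Omega_N-N\Omega_{mf}\le-g\nu^2 ,\qquad\text{and } Q\le2g\text{ in a ground state.}
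\label{apriori}
\end{equation}

\section{Pairing fluctuations and equation of state}

Let a prime denote evaluation at $k+q$, and put $s=E+E'$. The inverse pair propagator \cite{Diener,He} has the elements
\begin{equation}
\MM_{11}(q,\omega)=\overline{\MM_{22}}=\frac1g-\int_k\Big[\frac{u^2u'^2}{s-i\omega}+\frac{v^2v'^2}{s+i\omega}\Big],\qquad
\MM_{12}=\MM_{21}=\int_k\frac{2uvu'v's}{s^2+\omega^2},
\end{equation}
and the Gaussian grand potential is
\begin{equation}
\Omega_g=\frac g2(1-2\nu)+\frac12\int_q\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,\ln\big(g^2\det\MM\big).
\label{Og}
\end{equation}
The first term is the one produced by the factor $\MM_{11}/\MM_{22}$ and the convergence factor $e^{i\omega0^+}$ of Refs.~\cite{BS,Diener}, because $\ln(\MM_{11}/\MM_{22})$ is odd in $\omega$ and decays as $2g(1-2\nu)/i\omega$. Here it will be derived.

\medskip
\noindent\textbf{Theorem.} \emph{If the gap equation has a solution $\Delta>0$, then for all $N\ge1$}
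\begin{equation}
\big|\Omega_N-N\Omega_{mf}-\Omega_g\big|\le C\,N^{-1/(6d+6)} .
\label{main}
\end{equation}

We first check that $\Omega_g$ is finite. One has $\det\MM=M_+M_-+(\operatorname{Im}\MM_{11})^2$ with
\[
M_\pm=\operatorname{Re}\MM_{11}\mp\MM_{12}=\frac1g-\int_k\frac{(uu'\pm vv')^2s}{s^2+\omega^2}.
\]
Since $|uu'\pm vv'|\le1$, the gap equation gives
\begin{equation}
M_\pm\ge M_0:=\frac1g-\int_k\frac{s}{s^2+\omega^2}=\int_k\Big[\frac{(E-E')^2}{4EE's}+\frac{\omega^2}{s(s^2+\omega^2)}\Big].
\label{M0}
\end{equation}
Thus $M_+\ge c\,\omega^2/(1+\omega^2)$ and $M_-=M_++2\MM_{12}\ge c$. Together with the decay at large $\omega$, this shows that
\begin{equation}
g^2\det\MM\ge\frac{c\,\omega^2}{1+\omega^2},\qquad |g^2\det\MM-1|\le\frac{C}{1+\omega^2}.
\label{detbounds}
\end{equation}

Next we write $\Omega_g$ as a bosonic ground-state energy. Take a torus of side $\ell$ with the same $\mu$ and $\Delta$. On the torus, momentum integrals become sums and kernels are periodized. The values of $g$ and $\nu$ are then given by Eq.~(\ref{gap}) with sums, which changes them by $O(e^{-c\ell})$. The bounds (\ref{detbounds}) hold uniformly in $\ell$. Introduce a matrix $b=(b_{xy})$ of canonical bosons, with number operator $\NN$, and set
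\begin{equation}
H_g=\sum_{x,y}b^\dagger_{xy}(Eb+bE)_{xy}-g\sum_xp_x^\dagger p_x,\qquad p_x=\beta_x-\tilde\beta_x^\dagger,
\label{Hg}
\end{equation}
where $\beta_x=(ubu)_{xx}$ and $\tilde\beta_x=(vbv)_{xx}$.

Write $b=(X+iY)/\sqrt2$. Let $s=E\otimes1+1\otimes E$, and let $W_\pm$ map the site $x$ to the pair function $u_{xy}u_{xz}\pm v_{xy}v_{xz}$. Then
\[
H_g=\tfrac12X\cdot L_-X+\tfrac12Y\cdot L_+Y-\tfrac12\trace s+\tfrac g2(1-2\nu)\ell^d,\qquad L_\pm=s-gW_\pm W_\pm^T .
\]
The matrices $L_\pm$ are nonnegative because $M_\pm(q,0)\ge0$. The squared normal frequencies $\lambda_j^2$ are the eigenvalues of $L_-L_+$, and the identity $\det(1+AB)=\det(1+BA)$ gives
\[
\prod_j(\lambda_j^2+\omega^2)=\det\begin{pmatrix}L_-&\omega\\-\omega&L_+\end{pmatrix}=\det(s^2+\omega^2)\prod_qg^2\det\MM(q,\omega).
\]
Now use $\int\frac{d\omega}{2\pi}\ln\frac{\lambda^2+\omega^2}{s^2+\omega^2}=\lambda-s$. It follows that $e_\ell=\ell^{-d}\inf H_g$ is given by Eq.~(\ref{Og}) with momentum sums. By dominated convergence, $e_\ell\to\Omega_g$.

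The next two Sections prove that
\begin{equation}
|\Omega_N-N\Omega_{mf}-e_\ell|\le C\big(\ell^{-1/2}+\ell^{3d/2+1}N^{-1/2}\big)\qquad\text{for }\ell^{3d+2}\le N.
\label{goal}
\end{equation}
This implies the Theorem. Indeed, letting $N\to\infty$ and then $\ell\to\infty$ shows that $\Omega_N-N\Omega_{mf}\to\Omega_g$. Equation (\ref{goal}) then gives $|e_\ell-\Omega_g|\le C\ell^{-1/2}$, and the choice $\ell=\lfloor N^{1/(3d+3)}\rfloor$ yields Eq.~(\ref{main}). By Eq.~(\ref{apriori}) we may assume that $N$ is large.

\section{Lower bound}

Fix a translation-invariant ground state and write $\|A\|_*=\langle A^\dagger A\rangle^{1/2}$, so that $\|BA\|_*\le\|B\|\|A\|_*$. Equation (\ref{apriori}) gives $\sum_\alpha\|\theta_\alpha\|_*^2\le C$ for each of the operators $\theta$. Hence, for uniformly bounded operators $B_\alpha$,
\begin{equation}
\Big\|\frac1N\sum_\alpha B_\alpha\theta_\alpha\Big\|_*\le CN^{-1/2}.
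\label{small}
\end{equation}

\subsection{Local order}

We use the Nambu spinor $\psi_{x1}=c_{x\up}$, $\psi_{x2}=c^\dagger_{x\dn}$, with indices $a=(x_a,\tau_a)$. The bilinears $G_{ab}=N^{-1}\sum_\alpha\psi^\dagger_{b\alpha}\psi_{a\alpha}$ obey
\begin{equation}
\|G_{ab}\|\le1,\qquad D_x=gG_{x1,x2},\qquad N[G_{ab},G_{a'b'}]=\delta_{ab'}G_{a'b}-\delta_{a'b}G_{ab'} .
\label{lie}
\end{equation}
The phase at the origin is represented by
\[
U=2\Delta D_0(\Delta^2+D_0^\dagger D_0)^{-1},\qquad \|U\|\le1 .
\]

Call an operator \emph{collective} if it is a polynomial of bounded degree in the $G_{ab}$ and $(\Delta^2+D_0^\dagger D_0)^{-1}$, with coefficients that are summable uniformly in $N$. By Eq.~(\ref{lie}) and the resolvent identity, $N$ times the commutator of two collective operators is collective.

Write $A\approx B$ if $\|A-B\|_*\le C(1+|x|)N^{-1/2}$, where $x$ is the most distant site among the labels of $A$ and $B$. Collective operators commute up to $O(1/N)$ in norm, so for them this relation survives taking adjoints and multiplying on either side. It also survives convolution with exponentially decaying kernels.

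For each flavour, up to $O(1/N)$ in norm,
\begin{gather*}
\{\theta^+_{x1},\theta^-_{y2}\}=(E+\xi)_{xy}(D_y-D_x),\qquad
\{\theta^+_{x2},\theta^-_{y1}\}=(E-\xi)_{xy}(D_y^\dagger-D^\dagger_x),\\
\{\theta^+_{x1},\theta^-_{x1}\}=\Delta^2-D_x^\dagger D_x .
\end{gather*}
By Eq.~(\ref{small}) the three right-hand sides are $O(N^{-1/2})$ in $\|\cdot\|_*$. For nearest neighbours $(E+\xi)_{xy}-(E-\xi)_{xy}=-1$, so one of these two coefficients has modulus at least $1/2$. Summing along a path from the origin we obtain
\[
D_x\approx D_0\approx\Delta U,\qquad U^\dagger U\approx1 .
\]

Let $V_{ab}$ equal $U^\dagger$ for $(\tau_a,\tau_b)=(1,2)$, $U$ for $(2,1)$, and $1$ otherwise. Then $Z_{ab}=V_{ab}G_{ab}$ conserves the particle number. Define
\[
h_D=\begin{pmatrix}\xi&-D\\-D^\dagger&-\xi\end{pmatrix},\qquad
e_+=\begin{pmatrix}u\\-v\end{pmatrix},\qquad e_-=\begin{pmatrix}v\\u\end{pmatrix},\qquad \Pi_\pm=e_\pm e_\pm^T .
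\]
Let $h$ be $h_D$ with $D$ replaced by $\Delta$, so that $E\pm h=2E\,\Pi_\pm$. Up to $1/N$ times a bilinear, which comes from reordering,
\begin{equation}
\frac1N\sum_\alpha\psi^\dagger_{b\alpha}\theta^+_{a\alpha}=\big((E+h_D)G\big)_{ab},\qquad
\frac1N\sum_\alpha\psi_{a\alpha}\theta^-_{b\alpha}=\big((1-G)(E-h_D)\big)_{ab}.
\label{poly}
\end{equation}
Both expressions are $\approx0$ by Eq.~(\ref{small}). Multiplying by $V_{ab}$ and inverting $2E$ gives $\Pi_+Z\approx0$ and $(1-Z)\Pi_-\approx0$. The adjoint of the second relation is $\Pi_-(1-Z)\approx0$, and therefore
\begin{equation}
Z_{ab}\approx(\Pi_-)_{ab}.
\label{order}
\end{equation}
Thus a number-conserving polynomial in $G$, $U$ and $U^\dagger$ is $\approx$ its value at $G=\Pi_-$, $U=1$. In particular $n_0/N\approx2\nu$ and
\begin{equation}
\langle R(n_0)\rangle=g\nu+O(N^{-1/2}).
\label{Rvalue}
\end{equation}

\subsection{From fermionic to bosonic squares}

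For any set of $M$ Nambu indices $b$ and any vectors $\phi_\alpha$,
\begin{equation}
\sum_b\Big\|\sum_\alpha\psi^\dagger_{b\alpha}\phi_\alpha\Big\|^2\le(N+M-1)\sum_\alpha\|\phi_\alpha\|^2 .
\label{bessel}
\end{equation}
To see this, note that the left side is the quadratic form of $M-\mathcal C$, where $\mathcal C=\sum_{b,\alpha,\alpha'}\psi^\dagger_{b\alpha'}\psi_{b\alpha}\otimes|\alpha\rangle\langle\alpha'|$. The operator $2\mathcal C$ is the quadratic $U(N)$ Casimir of Fock space $\otimes\,\mathbb C^N$ minus the Casimirs of the two factors. The Casimir of a Young diagram with rows $r_i\ge0$ is $\sum_ir_i(r_i+N+1-2i)$, and tensoring with $\mathbb C^N$ adds one box to a row $i\le N$. The eigenvalues of $\mathcal C$ are therefore $r_i+1-i\ge1-N$, which proves Eq.~(\ref{bessel}). The same bound holds with $\psi$ in place of $\psi^\dagger$.

Take the box $\{0,\dots,\ell-1\}^d$. For $x_a,x_b$ in the box define
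\[
T^+_{ab}=N^{-1/2}\sum_\alpha\psi^\dagger_{b\alpha}\vartheta^+_{a\alpha},\qquad
T^-_{ab}=N^{-1/2}\sum_\alpha\psi_{a\alpha}\vartheta^-_{b\alpha},\qquad S^\pm_{ab}=V_{ab}T^\pm_{ab}.
\]
Equation (\ref{bessel}) and $\|V_{ab}\|\le1$ give
\begin{equation}
\Big(1+\frac{2\ell^d}N\Big)\ell^dQ\ge\sum_{\pm,a,b}\|S^\pm_{ab}\|_*^2 .
\label{QS}
\end{equation}

We need the mean commutators of the operators $S$ and $S^\dagger$. By Eq.~(\ref{poly}), $T/\sqrt N$ is a quadratic polynomial in $G$, and $T/\sqrt N\approx0$. Expand a commutator with the Leibniz rule. Each term in which a factor $V$ is commuted is a collective operator that still contains $T/\sqrt N$ or its adjoint, so it is $\approx0$. The remaining term is a number-conserving polynomial, and by Eq.~(\ref{order}) it can be evaluated at $G=\Pi_-$, $U=1$.

That value depends only on the linearization of $T$. To find it, put $G=\Pi_-+z/\sqrt N$, where $z$ has the commutators (\ref{lie}) with $\Pi_-$ on the right. These are realized by
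\[
z=e_+\,b\,e_-^T+e_-\,b^*e_+^T,\qquad (b^*)_{xy}=b^\dagger_{yx},
\]
and then $z_{x1,x2}=p_x$. The linearizations of $T^\pm$ are
\begin{equation}
\begin{gathered}
t^+=E^{1/2}e_+b\,e_-^T+w^{1/2}\,\delta h\,\Pi_-,\qquad
t^-=-e_+b\,e_-^TE^{1/2}-\Pi_+\,\delta h\,w^{1/2},\\
\delta h=-g\begin{pmatrix}0&p\\p^\dagger&0\end{pmatrix}.
\end{gathered}
\label{lin}
\end{equation}

Let $\mathbf S$ list all the $S^\pm_{ab}$ followed by their adjoints, and put $J_{ij}=\langle[\mathbf S_i,\mathbf S_j^\dagger]\rangle$. Let $J^{\rm box}$ be the same matrix for the operators $t^\pm_{ab}$ of the infinite lattice, with indices in the box. We have shown that $J_{ij}-J^{\rm box}_{ij}=O(\ell N^{-1/2})$. The matrices have size $O(\ell^{2d})$, so in Hilbert-Schmidt norm
\begin{equation}
\|J-J^{\rm box}\|_2\le C\ell^{2d+1}N^{-1/2}.
\label{JJ}
\end{equation}

Equation (\ref{lin}) also defines operators on the torus of side $\ell$, whose commutator matrix we call $J^{\rm per}$. They satisfy
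\begin{equation}
\sum_{\pm,a,b}t^{\pm\dagger}_{ab}t^\pm_{ab}=H_g+g\nu\ell^d .
\label{tt}
\end{equation}
Indeed, the terms without $\delta h$ give the first term of $H_g$. Up to constants, the cross terms give $-g\sum_x(\beta_x^\dagger p_x-\tilde\beta_x^\dagger p_x^\dagger+{\rm h.c.})=-2g\sum_xp_x^\dagger p_x$, and the rest gives $\trace(\delta h\,w\,\delta h)=g\sum_xp_x^\dagger p_x$. The constant is fixed in the boson vacuum. There $H_g$ has mean $-g\nu^2\ell^d$, while the left side has mean
\[
2g^2\sum_{x,y}w_{xy}(u^2)_{xy}(v^2)_{xy}(u^2+v^2)_{xy}=g\nu(1-\nu)\ell^d .
\]

\subsection{Uncertainty principle}

The matrices $\Gamma_{ij}=\langle\mathbf S_j^\dagger\mathbf S_i\rangle$ and $\Gamma+J$ are nonnegative. Hence $\trace\Gamma\ge\trace\Lambda\Gamma\ge-\trace\Lambda J$ for every orthogonal projection $\Lambda$. If $\Lambda_0$ projects on the second half of the list, then $\trace\Gamma=2\sum\|S^\pm_{ab}\|_*^2-\trace\Lambda_0J$. Therefore
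\begin{equation}
\sum_{\pm,a,b}\|S^\pm_{ab}\|^2_*\ge-\tfrac12\trace KJ,\qquad K=\Lambda-\Lambda_0 .
\label{unc}
\end{equation}

For operators linear in bosons this bound is sharp when $\Lambda$ projects on the negative spectral subspace of the commutator matrix, plus any part of its kernel. Indeed, an orthogonal change of their Hermitian components brings the sum of squares to a constant plus independent oscillators and squares of commuting variables, and these are minimized separately. For such a $\Lambda$, Eq.~(\ref{tt}) gives
\begin{equation}
-\tfrac12\trace KJ^{\rm per}=\ell^d(e_\ell+g\nu).
\label{sharp}
\end{equation}

It remains to replace $J^{\rm per}$ by $J$. Both for the box and for the torus, split the commutator matrix as $J_0+F$, where $J_0$ comes from the terms of Eq.~(\ref{lin}) without $\delta h$. Those terms contain only annihilation operators, so $J_0$ is block diagonal, nonnegative in the first block and nonpositive in the second. Its entries are products of two exponentially decaying kernels. On the torus its nonzero eigenvalues are $\pm(E_k+E_{k'})$, of modulus at least $2\Delta$.

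The terms with $\delta h$ are linear in $p_x$ and $p_x^\dagger$. Hence $F=\sum_xF_x$, where $F_x$ has rank at most four and is built from vectors that decay exponentially in $|x_a-x|+|x_b-x|$. On the torus, $F$ has rank at most $4\ell^d$ and $\|F\|_2^2\le C\ell^d$. Periodization changes a kernel centred at $x$ by $O(e^{-c\,{\rm dist}(x)})$ in $\ell^1$ norm, where ${\rm dist}(x)$ is the distance to the boundary of the box. The terms $F_x$ with $x$ outside the box are equally small. With $\|\cdot\|_1$ the trace norm, we conclude that
\begin{equation}
\|F^{\rm box}-F^{\rm per}\|_1\le C\ell^{d-1},\qquad
\sum_j\big|(J_0^{\rm box}-J_0^{\rm per})_{ij}\big|\le C\big(e^{-c\,{\rm dist}(x_a)}+e^{-c\,{\rm dist}(x_b)}\big),
\label{bdry}
\end{equation}
where $a,b$ are the labels of the entry $i$.

We now choose $\Lambda$, using the torus matrices. The subspace $\mathcal K=\ker J_0\cap\ker F\cap\ker(F\Lambda_0)$ is invariant under $\Lambda_0$ and lies in the kernel of $J^{\rm per}$. Set $\Lambda=\Lambda_0$ on $\mathcal K$, and let $\Lambda$ be the negative spectral projection of $J^{\rm per}$ on $\mathcal K^\perp$. Then Eq.~(\ref{sharp}) holds and $K$ is translation invariant.

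On $\mathcal K^\perp$ the matrix $J_0$ has at most $8\ell^d$ eigenvalues in $(-2\Delta,2\Delta)$, so $J^{\rm per}$ has at most $12\ell^d$. Let $f$ equal $1$ below this interval, equal $0$ above it, and be linear inside. On $\mathcal K^\perp$ both $\|\Lambda-f(J^{\rm per})\|_2^2$ and $\|\Lambda_0-f(J_0)\|_2^2$ are then $O(\ell^d)$. Since $f$ is Lipschitz, $\|f(J^{\rm per})-f(J_0)\|_2\le\|F\|_2/4\Delta$. The two diagonal blocks of $K$ are semidefinite, with opposite signs, and so
\[
\sum_i|K_{ii}|=\trace K(1-2\Lambda_0)=\|K\|_2^2\le C\ell^d .
\]

By translation invariance, the sum of $|K_{ii}|$ at fixed $x_a$, or at fixed $x_b$, is at most $C$. Within a diagonal block $|K_{ij}|\le(|K_{ii}|+|K_{jj}|)/2$. Since also $\|K\|\le1$, Eqs.~(\ref{bdry}) and (\ref{JJ}) give
\[
|\trace K(J-J^{\rm per})|\le C\ell^{d-1}+C\ell^{5d/2+1}N^{-1/2}.
\]
Combining this with Eqs.~(\ref{QS}), (\ref{unc}) and (\ref{sharp}),
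\[
Q\ge e_\ell+g\nu-C\ell^{-1}-C\ell^{3d/2+1}N^{-1/2}.
\]
By Eqs.~(\ref{sos}) and (\ref{Rvalue}), this proves the lower bound in Eq.~(\ref{goal}).

\section{Upper bound}

The Hamiltonian $H_g$ has a zero mode, so we start from the ground state $\phi_0$ of $H_g+\NN/\ell$. It is Gaussian, translation invariant and even in $\NN$. The extra term replaces $s$ by $s+1/\ell$, which changes $\det\MM$ by at most $C/[\ell(1+\omega^2)]$. By Eq.~(\ref{detbounds}) the energy per site rises by at most $C\int d\omega\,\ln(1+C/\ell\omega^2)\le C\ell^{-1/2}$. Therefore
\[
\langle H_g\rangle_{\phi_0}\le\ell^d(e_\ell+C\ell^{-1/2}),\qquad \langle\NN\rangle_{\phi_0}\le Cm,\qquad m:=\ell^{d+1/2}.
\]
Wick's theorem gives $\langle(\NN+1)^j\rangle_{\phi_0}\le C_jm^j$. Let $\phi$ be the normalized projection of $\phi_0$ on $\NN\le N$. Since $\pm H_g\le C(\NN+\ell^d)$, the projection changes $\langle H_g\rangle$ by $O(m^2/N)$.

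On the infinite lattice define the quasiparticles $\gamma_\up=uc_\up-vc^\dagger_\dn$ and $\gamma_\dn=uc_\dn+vc^\dagger_\up$. Apart from $N\Omega_{mf}$ per site, $H$ equals
\begin{equation}
\sum_{x,\sigma,\alpha}\gamma^\dagger_{x\sigma\alpha}(E\gamma_{\sigma\alpha})_x-\frac gN\sum_x\delta P_x^\dagger\,\delta P_x ,
\label{Hgamma}
\end{equation}
where
\[
\delta P_x=P_x-\frac{N\Delta}g=\sum_\alpha\Big[(u\gamma_\dn)_x(u\gamma_\up)_x-(v\gamma^\dagger_\up)_x(v\gamma^\dagger_\dn)_x-\sum_\sigma(v\gamma_\sigma^\dagger)_x(u\gamma_\sigma)_x\Big].
\]

Tile the lattice with boxes of side $\ell$. In one box, consider the flavour-symmetric states in which each flavour either has no quasiparticles or has a single pair $\gamma^\dagger_{x\up}\gamma^\dagger_{y\dn}$. Counting the flavours in each pair state identifies this space isometrically with the part $\NN\le N$ of the Fock space of the $b_{xy}$ \cite{LNSS}. Our trial state $\Psi$ has $\phi$ in every box.

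Below, a superscript ``box'' means that the kernels of the infinite lattice are restricted to the box. The first term of Eq.~(\ref{Hgamma}) has exactly the mean $\sum\langle b^\dagger_{xy}(E^{\rm box}b+bE^{\rm box})_{xy}\rangle_\phi$ per box, because terms joining two boxes vanish by fermion parity.

The interaction is negative, so we need a lower bound on $\|\delta P_x\Psi\|$. Project $\delta P_x\Psi$ on the boson space of the box containing $x$, with all other boxes kept in the state $\phi$. The part of $\delta P_x$ inside the box then acts as
\[
(N-\NN)^{1/2}\beta_x^{\rm box}-\tilde\beta_x^{{\rm box}\,\dagger}(N-\NN)^{1/2}
\]
plus a number-conserving one-body operator bounded by $2\NN$. Terms with one quasiparticle operator outside the box drop out by parity. Terms with both outside give a number of modulus at most $C\langle\NN\rangle_\phi$, since $\phi$ is even in $\NN$. Using $1-\sqrt{1-\NN/N}\le\sqrt{\NN/N}$ we find
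\[
N^{-1/2}\|\delta P_x\Psi\|\ge\|p_x^{\rm box}\phi\|-CmN^{-1/2}.
\]

By translation invariance on the torus, $\sum_y\langle b^\dagger_{xy}b_{xy}\rangle_\phi\le C\ell^{1/2}$ for each $x$, and likewise with the indices exchanged. Hence $\|p^{\rm box}_x\phi\|\le C\ell^{1/4}$. For the same reason, replacing the box kernels by periodic ones costs at most $C\ell^{1/2}e^{-c\,{\rm dist}(x)}$ at the site $x$, that is $C\ell^{-1/2}$ on average. Altogether
\[
\Omega_N-N\Omega_{mf}\le e_\ell+C\ell^{-1/2}+C\ell^{d+3/4}N^{-1/2}.
\]
This completes the proof of Eq.~(\ref{goal}) and of the Theorem.

\section{Zero-range limit}

Define $M_C=1/g-\int_ku^2u'^2/(s-i\omega)$, which satisfies $\operatorname{Re}M_C\ge M_0$. If $\tilde\beta$ is omitted from Eq.~(\ref{Hg}), the Hamiltonian conserves $\NN$ and has ground-state energy zero. The calculation of Section 3 then gives $0=\frac g2(1-\nu)^2+\frac12\int_q\int\frac{d\omega}{2\pi}\ln|gM_C|^2$. Subtracting this from Eq.~(\ref{Og}),
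\begin{equation}
\Omega_g=-\frac{g\nu^2}2+\frac12\int_q\int\frac{d\omega}{2\pi}\ln\frac{\det\MM}{|M_C|^2}.
\label{Og2}
\end{equation}

Take now $d=2$ and restore the lattice spacing $r_0$. Then $\epsilon_k=r_0^{-2}\sum_j(1-\cos r_0k_j)$ and $\int_k=\int d^2k/(2\pi)^2$ over the zone, and Eqs.~(\ref{gap}) and (\ref{Og2}) give densities per unit area. Let $r_0\to0$ at fixed $\epsilon_B$ and $\mu_B=2\mu+\epsilon_B>0$. Then $g\to0$, and one recovers the mean-field results $\Delta^2=\epsilon_B\mu_B$ and $\Omega_{mf}=-\mu_B^2/8\pi$. We claim that
\begin{equation}
\lim_{r_0\to0}\,\lim_{N\to\infty}\big(\Omega_N-N\Omega_{mf}\big)=\Omega_g^{(0)}:=\frac12\int\frac{d^2q\,d\omega}{(2\pi)^3}\ln\frac{\det\MM}{|M_C|^2},
\label{cont}
\end{equation}
where the right side is evaluated with $\epsilon_k=k^2/2$. This is Eq.~(36) of Ref.~\cite{He}, the zero-temperature one-loop term used in Ref.~\cite{BS}.

The proof is by dominated convergence, with constants independent of $r_0$. Write $1/g=\int_k(1/4E+1/4E')$. At fixed $q$ and $\omega$ all the $k$-integrands are then $O(k^{-4})$, so $\MM$ and $M_C$ converge pointwise. Also $g\nu^2\to0$.

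Put $\rho=2+q^2+|\omega|$ and $\langle k\rangle=(1+k^2)^{1/2}$. For bounded $\rho$, Eq.~(\ref{M0}) bounds the logarithm in Eq.~(\ref{Og2}) by $C(1+|\ln|\omega||)$, which is integrable.

For large $\rho$ we use that $E_k$ is comparable to $\langle k\rangle^2$, that $v_k\le C\langle k\rangle^{-2}$, and that $|s+i\omega|\ge c\rho$. With $A=M_C-\MM_{11}=\int_kv^2v'^2/(s+i\omega)$ these give
\[
|A|\le\frac{C}{\langle q\rangle^4\rho},\quad
0\le\operatorname{Re}A\le\frac{C}{\langle q\rangle^3\rho^{3/2}},\quad
\MM_{12}\le\frac{C}{\langle q\rangle\rho},\quad
|\operatorname{Im}M_C|\le C\min\Big(1,\frac1{r_0^2\rho}\Big).
\]
The second bound uses $s/(s^2+\omega^2)\le s^{1/2}|s+i\omega|^{-3/2}$.

In Eq.~(\ref{M0}), the first term exceeds $c\langle k\rangle^{-2}$ for $\langle k\rangle\le c|q|$. The second does so for $\langle q\rangle^2\le k^2\le\min(|\omega|,r_0^{-2})$. Hence
\[
|M_C|\ge M_0\ge c\ln\min(\rho,r_0^{-2})-C .
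\]
Since $t/\ln^2t$ increases for large $t$, it follows that $|\operatorname{Im}M_C|/|M_C|^2\le C/\ln^2\rho$ for large $\rho$ and small $r_0$. Finally $\det\MM=|M_C-A|^2-\MM_{12}^2$, so
\[
\Big|\ln\frac{\det\MM}{|M_C|^2}\Big|\le C\Big(\operatorname{Re}A+\frac{|A|}{\ln^2\rho}+|A|^2+\MM_{12}^2\Big).
\]
By the bounds above, the right side has a majorant that is integrable in $q$ and $\omega$ and independent of $r_0$. This proves Eq.~(\ref{cont}).

\section{First sound}

In the continuum the first sound speed at $T=0$ is given by $c_s^2=n/\chi$, where $n$ is the density and $\chi=-\partial^2\Omega/\partial\mu^2$. In two dimensions $v_F^2/2=\pi n/N$ and $\chi_{mf}=1/\pi$, so that $2c_s^2/v_F^2=N\chi_{mf}/\chi$. This ratio equals one in mean-field theory.

The Theorem controls the ratio once $\chi$ is averaged over a window of chemical potentials. For each of the grand potentials define
\[
\chi^\eta=-\frac{\Omega(\mu+\eta)-2\Omega(\mu)+\Omega(\mu-\eta)}{\eta^2},
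\]
with the window inside a fixed compact interval on which $\Delta>0$. Differentiating Eq.~(\ref{gap}) gives
\[
\chi_{mf}=\int_k\frac{\Delta^2}{E^3}+\Big(\int_k\frac{\xi}{E^3}\Big)^2\Big/\int_k\frac1{E^3}>0 .
\]
Equation (\ref{main}) with $d=2$ then yields, for $\eta\ge N^{-1/36}$ and large $N$,
\begin{equation}
\frac{N\chi^\eta_{mf}}{\chi^\eta_N}=1-\frac1N\,\frac{\chi_g^\eta}{\chi^\eta_{mf}}+O\big(N^{-19/18}\eta^{-2}\big).
\label{sound}
\end{equation}
The error is $o(1/N)$ even for windows that shrink with $N$, as long as $\eta\gg N^{-1/36}$. In $\chi_g^\eta$ the gap follows $\mu$ through the mean-field gap equation, which confirms the prescription of Refs.~\cite{Hu,Diener,He} at this order.

At fixed $\eta$, Eq.~(\ref{cont}) shows that the coefficient of $-1/N$ tends to $\pi\chi_g^\eta$, computed from $\Omega_g^{(0)}$, as $r_0\to0$. He \emph{et al.} \cite{He} found that $\Omega_g^{(0)}=-(\mu_B^2/4\pi)[\ln(\epsilon_B/\mu_B)+O(1)]$ for $\mu_B\ll\epsilon_B$. With their result and $\eta=\mu_B/4$, the coefficient is $2\ln(\epsilon_B/\mu_B)+O(1)$. The logarithmic suppression of the sound speed on the BEC side, obtained in Ref.~\cite{BS} within the Gaussian approximation, is therefore present in the exact $1/N$ correction.

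\section{Conclusions}

We have proved that the one-loop equation of state gives the first two terms of the exact ground-state grand potential of the many-flavour attractive Hubbard model. The result holds in infinite volume, at every coupling and in every dimension, with a power-law bound on the remainder. In two dimensions the correction has the expected zero-range limit, and it fixes the leading deviation of the averaged sound speed from $v_F/\sqrt2$.

Several questions remain open. For the physical value $N=1$ we obtain only the explicit bounds (\ref{apriori}). The constant in Eq.~(\ref{main}) is not shown to be uniform in the lattice spacing, so we cannot exchange the limits in Eq.~(\ref{cont}). The exponent is not optimized, and the formal expansion suggests an error of order $1/N$. Finally, the proof is restricted to $T=0$ and says nothing about the finite-temperature superfluid density or the Berezinskii-Kosterlitz-Thouless temperature also studied in Ref.~\cite{BS}.

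\end{document}
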